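\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Joint Access Point Selection and Power Allocation:\\
A Round-Robin Proof of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Joint Access point Selection and Power Allocation (JASPA)
algorithm of Hong, Garcia and Barrera, $N$ users choose their access
points simultaneously, each by drawing one of its last $M$ best
replies at random. Their main theorem says that for $M\ge N$ the
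algorithm converges to a Nash equilibrium with probability one. We
give a short, self-contained proof. If user $i$ draws, at time $t$,
the reply of age $(t-i)\bmod N$, then the users are simply taking
turns. Taking turns leads to an equilibrium in bounded time, and
independent draws almost surely follow this pattern for that long at
some point. The pattern does not depend on the state of the network,
so the adaptive scheduling and the recurrence argument of the
original proof are not needed. The proof also gives a geometric tail
bound for the convergence time.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Related Work}

Consider an uplink cognitive radio network whose access points (APs)
own disjoint sets of channels. Every cognitive user (CU) must pick
one AP and divide its power among the channels of that AP. Hong,
Garcia and Barrera \cite{HGB} modeled this as a game, and designed
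the JASPA algorithm to find its pure Nash equilibria. Their main
theorem \cite[Theorem~2]{HGB} is that JASPA converges almost surely
to such an equilibrium, provided the memory length $M$ is at least
the number $N$ of CUs. Conference and journal versions of that work
are \cite{HGBconf} and \cite{HGBW}.

The game has a potential in the sense of Monderer and Shapley
\cite{MS}, so convergence is easy when the CUs move one at a time. In
JASPA they move together, and may chase one another from AP to AP.
The usual remedy is inertia, which lets each player repeat its
current action with positive probability \cite{Young04}. JASPA has no
such guarantee. A CU can play only what is in its memory, and its
current AP may be about to drop out of that memory.

The proof in \cite{HGB} overcomes this in two stages. The first
(Proposition~1 and Appendix~A there) shows that some equilibrium
association recurs infinitely often. It builds a path of unilateral
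improvements adaptively: it maintains two sets of CUs, tracks the
memory entries that they still need, lets the dissatisfied CU with
the oldest such entry move, and repeatedly exchanges the roles of the
two sets. The second stage turns recurrence into convergence. The
same two stages appear in the analysis of a downlink association
algorithm in \cite[Theorem~4]{HG}. These are the closest arguments to
ours, and we know of no earlier proof that avoids the adaptive
construction.

Several of our ingredients are known. The potential, its maximum for
a fixed association, and the idea of using the memory to hold all but
one CU still are taken from \cite{HGB}; see \cite{PBLD} for earlier
potential games of base station selection and sharing. That
equilibria maximize a smooth concave potential is classical
\cite{Neyman}, and for the multiple access channel it underlies
iterative water-filling \cite{YRBC}. Deducing convergence from a
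uniformly positive chance of absorption in bounded time is standard
in the theory of learning in games \cite{Young93}. Finally, cyclic
(Gauss--Seidel) updating is a familiar special case of asynchronous
iteration \cite{BT}.

\subsection{Contributions and Organization of This Work}

Our contribution is the observation that \emph{one periodic pattern
of memory positions, fixed in advance}, turns JASPA into round-robin
best reply. Nothing has to be scheduled or tracked, and the only
probability needed is that independent trials with a fixed positive
chance of success eventually succeed. We obtain
\cite[Theorem~2]{HGB} for all $M\ge N$, all channel gains and all
initial associations, without quoting any result from the works
above.

Section~\ref{secModel} describes the game, and Section~\ref{secJEP}
proves what we need about its potential. Section~\ref{secAlg} states
the algorithm and proves the main theorem. Section~\ref{secExt}
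discusses extensions, on which the main proof does not depend.
Section~\ref{secConclusion} concludes.

\section{Problem Formulation}\label{secModel}

\subsection{System Model}

There are $N$ CUs, $W$ APs and $K$ channels. AP $w$ owns the channel
set $\cK_w\subseteq\{1,\dots,K\}$, and these sets are pairwise
disjoint. Channel $k$ has noise power $n(k)>0$, and CU $i$ has power
gain $g_i(k)\ge0$ on it. (For $k\in\cK_w$ these are $n_w(k)$ and
$|h_{i,w}(k)|^2$ in the notation of \cite{HGB}.) When CU $i$, with
budget $\bar p_i$, uses AP $w$, its power vector lies in the compact
convex set
\[
\cF_{i,w}\triangleq\Big\{\bp_i\in\mathbb{R}_+^K:\
\sum_{k}p_i(k)\le\bar p_i,\quad p_i(k)=0\text{ for }k\notin\cK_w\Big\}.
\]
Since we pad the power vectors with zeros, a single formula gives the
rate of CU $i$ under every association:
\begin{equation}\label{eqRate}
R_i(\bp)\triangleq\frac1K\sum_{k=1}^K
\log\Big(1+\frac{g_i(k)p_i(k)}{n(k)+\sum_{j\ne i}g_j(k)p_j(k)}\Big).
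\end{equation}

\subsection{The Non-Cooperative Game}

A \emph{state} is a pair $(\ba,\bp)$, where $\ba\in\{1,\dots,W\}^N$
is an \emph{association profile} and
$\bp\in\cF^{\ba}\triangleq\prod_i\cF_{i,\ba(i)}$. We write
$(w,\ba_{-i})$ and $(\bq_i,\bp_{-i})$ for the profiles in which the
entry of CU $i$ has been replaced.

Call AP $w$ \emph{profitable} for CU $i$ in the state $(\ba,\bp)$ if
$R_i(\bq_i,\bp_{-i})>R_i(\bp)$ for some $\bq_i\in\cF_{i,w}$. A state
in which no CU has a profitable AP is a pure Nash equilibrium; as in
\cite{HGB}, it is called a \emph{joint equilibrium profile} (JEP).
The set $\cE(\ba)$ of \emph{power equilibria} for $\ba$ consists of
those $\bp\in\cF^{\ba}$ at which no CU finds its own AP profitable.

\section{Properties of the JEP}\label{secJEP}

\subsection{The Potential Function}

\begin{definition}
The potential of a power profile, and of an association profile, are
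\[
P(\bp)\triangleq\frac1K\sum_{k=1}^K
\log\Big(1+\frac{\sum_j g_j(k)p_j(k)}{n(k)}\Big),
\qquad
\bar P(\ba)\triangleq\max_{\bp\in\cF^{\ba}}P(\bp).
\]
\end{definition}

\begin{lemma}\label{lemPotential}
The set $\cE(\ba)$ is the set of maximizers of $P$ on $\cF^{\ba}$,
and so is nonempty. If $\bp\in\cE(\ba)$ and $w$ is profitable for CU
$i$ in $(\ba,\bp)$, then $\bar P(w,\ba_{-i})>\bar P(\ba)$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eqRate}, $R_i(\bp)=P(\bp)-P(\mathbf 0,\bp_{-i})$. A change
of $\bp_i$ alone therefore changes $R_i$ and $P$ by the same amount.
In particular, every maximizer of $P$ on $\cF^{\ba}$ is in
$\cE(\ba)$. Conversely, let $\bp\in\cE(\ba)$ and $\bq\in\cF^{\ba}$.
Each $\bp_i$ maximizes $P(\cdot,\bp_{-i})$ on the convex set
$\cF_{i,\ba(i)}$, so $\nabla_iP(\bp)\cdot(\bq_i-\bp_i)\le0$. As $P$
is smooth and concave,
\[
P(\bq)\le P(\bp)+\sum_i\nabla_iP(\bp)\cdot(\bq_i-\bp_i)\le P(\bp).
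\]
Finally, if $\bq_i\in\cF_{i,w}$ raises the rate of CU $i$, then
$\bar P(w,\ba_{-i})\ge P(\bq_i,\bp_{-i})>P(\bp)=\bar P(\ba)$.
\end{IEEEproof}

\subsection{Existence of JEP}

\begin{theorem}[{\cite[Theorem~1]{HGB}}]
If $\ba$ maximizes $\bar P$ and $\bp\in\cE(\ba)$, then $(\ba,\bp)$ is
a JEP. Hence a JEP exists.
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lemPotential}, a profitable AP would give a larger
value of $\bar P$.
\end{IEEEproof}

\section{The Algorithm and Its Convergence}\label{secAlg}

\subsection{The JASPA Algorithm}

The algorithm starts from any association $\ba^0$, possibly random,
and repeats the following steps for $t=0,1,2,\dots$

\smallskip
1) {\bf Power Allocation}: The CUs adopt a power equilibrium
$\bp^t=\bp^*(\ba^t)$. Here $\bp^*(\ba)$ is an arbitrary element of
$\cE(\ba)$, chosen for each $\ba$.

2) {\bf Best Reply}: If CU $i$ has no profitable AP in
$(\ba^t,\bp^t)$, it sets $\bc^{t+1}(i)=\ba^t(i)$. Otherwise
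$\bc^{t+1}(i)$ is a profitable AP that offers it the highest rate,
with ties broken at random.

3) {\bf Sampling the Memory}: Each CU $i$ draws an \emph{age}
$d_i^{t+1}$ uniformly from $\{0,\dots,M-1\}$, independently of the
other CUs and of the past, and plays its best reply of that age:
\begin{equation}\label{eqSample}
\ba^{t+1}(i)=\bc^{\,t+1-d_i^{t+1}}(i),
\qquad\text{where }\bc^s\triangleq\bc^1\text{ for }s\le0 .
\end{equation}

\begin{remark}
In \cite{HGB}, Step 3) is written as a draw from a probability vector
$\boldsymbol\beta_i^{t+1}$. This vector is the empirical distribution
of the last $M$ best replies, padded at the start with copies of the
first one, so the draw is that of \eqref{eqSample}.\footnote{The
recursion printed in \cite{HGB} discards the reply with index $t-M$,
which is undefined at $t=M$. We read this index as $t+1-M$, in
agreement with the description there of a memory holding the last $M$
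replies.} Step 1) is carried out there by an inner loop of iterative
water-filling. The theorem, there as here, concerns the resulting
exact equilibria $\bp^*(\ba^t)$, and it does not matter how they are
computed.
\end{remark}

Because $\bp^t\in\cE(\ba^t)$, a CU's own AP is never profitable.
Hence
\begin{equation}\label{eqFixed}
\bc^{t+1}(i)=\ba^t(i)\iff
\text{CU $i$ has no profitable AP in }(\ba^t,\bp^t).
\end{equation}

\subsection{Proof of Convergence}\label{subProof}

Assume $M\ge N$. Call a time $t\ge1$ \emph{cyclic} if
\[
d_i^t=(t-i)\bmod N\qquad\text{for all } i=1,\dots,N.
\]
These ages lie in $\{0,\dots,N-1\}$, so they can be drawn. Say that
time $t$ is the \emph{turn} of the CU $i$ with $i\equiv t\pmod N$. At
a cyclic time, every CU plays the best reply dated at its latest
turn. For example, if $N=3$ and the times $3,4,5,6$ are cyclic, the
replies played carry the dates $(1,2,3)$, $(4,2,3)$, $(4,5,3)$,
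$(4,5,6)$.

\begin{proposition}\label{propRun}
If $L\triangleq MW^N+1$ consecutive times are cyclic, then by the
last of them the algorithm is at a JEP, which it never leaves.
\end{proposition}

\begin{IEEEproof}
Suppose that $t$ and $t+1$ are cyclic, and that $t+1$ is the turn of
CU $i$. Then $d_i^{t+1}=0$, while $d_j^{t+1}=d_j^t+1$ for $j\ne i$.
By \eqref{eqSample}, CU $i$ plays its newest reply and every other CU
plays the same reply as before:
\begin{equation}\label{eqTurn}
\ba^{t+1}=\big(\bc^{t+1}(i),\ \ba^t_{-i}\big).
\end{equation}
By Lemma~\ref{lemPotential}, either $\ba^{t+1}=\ba^t$ or
$\bar P(\ba^{t+1})>\bar P(\ba^t)$. So during the $L$ cyclic times, a
profile that has been left is never revisited. There are only $W^N$
profiles, so some profile $\ba$ is held at $M+1$ consecutive cyclic
times $s,\dots,s+M$.

The state at all these times is $(\ba,\bp^*(\ba))$. Every CU has a
turn among $s+1,\dots,s+M$ and does not move. By \eqref{eqTurn} and
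\eqref{eqFixed}, this state is a JEP. Consequently
$\bc^{s+1}=\dots=\bc^{s+M+1}=\ba$, and the memory of each CU $i$
holds nothing but $\ba(i)$. From then on, whatever the ages, Step 3)
returns $\ba$ and Step 2) stores $\ba$ again.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem~2]{HGB}}, with a tail bound]
\label{thmMain}
If $M\ge N$, then with probability one the sequence
$(\ba^t,\bp^*(\ba^t))$ converges to a JEP. More precisely, the first
time $T$ from which the sequence is constant and equal to a JEP
satisfies
\[
\Pr(T>mL)\le\big(1-M^{-NL}\big)^m,\qquad m=1,2,\dots
\]
\end{theorem}

\begin{IEEEproof}
Cut the times $1,2,\dots$ into blocks of length $L$. The ages are
independent and uniform, so each block is entirely cyclic with
probability $M^{-NL}$, independently of the other blocks. By
Proposition~\ref{propRun}, $T>mL$ requires that none of the first $m$
blocks be entirely cyclic. This gives the bound, and letting
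$m\to\infty$ gives $\Pr(T=\infty)=0$.
\end{IEEEproof}

\section{Extensions}\label{secExt}

\subsection{Better Replies and Connection Costs}

The proof never used that the AP chosen in Step 2) offers the highest
rate. Any profitable AP will do. Likewise, suppose that CU $i$ counts
an AP as profitable only if it can gain at least a connection cost
$\epsilon_i>0$ there, a variant proposed in \cite{HGB}. The same
proof shows that the algorithm almost surely stops at a state in
which no CU $i$ can gain $\epsilon_i$ or more.

\subsection{Power Equilibria That Vary Over Time}

The only property of the selection $\bp^*(\cdot)$ used in
Section~\ref{subProof} is that the powers stay the same while the
association does. This also holds if the inner loop is rerun only
after a change of association. Without some such consistency the
powers need not converge. For example, take one AP, two CUs, two
channels, and unit gains, noises and budgets. Then $\bp_1=(x,1-x)$,
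$\bp_2=(1-x,x)$ is a power equilibrium for every $x\in[0,1]$, and
Step 1) could alternate between two of these. The rest of the
convergence claim survives even then. To show this, we combine the
turns above with a device from the proof of \cite[Theorem~4]{HGB},
that of maximizing $\bar P$ over recurring profiles.

\begin{proposition}
Let $M\ge N$, and let Step 1) return any $\bp^t\in\cE(\ba^t)$,
possibly at random and depending on the past. With probability one,
$\ba^t$ is eventually constant and $(\ba^t,\bp^t)$ is a JEP for all
large $t$.
\end{proposition}

\begin{IEEEproof}
Let $\cH_t$ be the history up to and including $\bc^{t+1}$. We use
L\'evy's conditional Borel--Cantelli lemma
\cite[Section~12.15]{Williams}. Applied to each residue class of $t$
modulo $M$, it gives the following fact.
\begin{quote}
$(*)$ Let $A_t\in\cH_t$ and $B_t\in\cH_{t+M}$, with
$\Pr(B_t\mid\cH_t)\ge\delta$ on $A_t$ for a constant $\delta>0$.
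Almost surely, if $A_t$ occurs infinitely often, so does
$A_t\cap B_t$.
\end{quote}

Let $\tau_l(t)\triangleq t-((t-l)\bmod N)$ be the latest turn of CU
$l$. Call $t\ge1$ \emph{ready} if
$\ba^t(l)\in\{\bc^s(l):\tau_l(t)\le s\le t\}$ for every $l$. This
holds when $\ba^t=\bc^t$, and in particular when all ages at time $t$
are zero. So almost surely infinitely many times are ready.

Suppose that $t$ is ready and $\bc^{t+1}\ne\ba^t$, and let $t+1$ be
the turn of CU $i$. Choose $j$ with $\bc^{t+1}(j)\ne\ba^t(j)$, taking
$j=i$ if possible, and put $\ba'=(\bc^{t+1}(j),\ba^t_{-j})$. For
$l\in\{i,j\}$ we have $\ba'(l)=\bc^{t+1}(l)$. For the other $l$ we
have $\ba'(l)=\ba^t(l)$ and $\tau_l(t+1)=\tau_l(t)$. Thus each
$\ba'(l)$ equals $\bc^s(l)$ for some $\tau_l(t+1)\le s\le t+1$, a
reply of age less than $N$. With conditional probability at least
$M^{-N}$, therefore, $\ba^{t+1}=\ba'$. In that case $t+1$ is ready,
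and $\bar P(\ba^{t+1})>\bar P(\ba^t)$ by Lemma~\ref{lemPotential}.

Let $\ba$ maximize $\bar P$ among the profiles that occur at
infinitely many ready times. Although $\ba$ is random, we may apply
$(*)$ to each of its finitely many possible values. By $(*)$, the
previous paragraph and maximality, almost surely there is a $t_0$
such that $\bc^{t+1}=\ba$ at every ready $t\ge t_0$ with $\ba^t=\ba$.
By $(*)$ again, one such ready time $s\ge t_0$ is followed by $M$
times at which all ages are zero.

We claim that every $t\ge s$ is ready with $\ba^t=\ba$. If this holds
for $s,\dots,t$, then $\bc^{s+1}=\dots=\bc^{t+1}=\ba$. Hence
$\ba^{t+1}=\ba$: for $t+1\le s+M$ the ages are zero, and later the
memories hold nothing else. As $\ba^{t+1}=\bc^{t+1}$, the time $t+1$
is ready, and the claim follows. So $\bc^{t+1}=\ba^t=\ba$ for all
$t\ge s$, and \eqref{eqFixed} finishes the proof.
\end{IEEEproof}

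\section{Conclusion}\label{secConclusion}

A memory of length $N$ lets each CU keep playing one best reply until
its next turn. Round-robin play is thus a fixed pattern of draws in
JASPA, and the convergence theorem follows by waiting for that
pattern to occur. The resulting time bound is explicit, but far too
large to explain the fast convergence seen in the simulations of
\cite{HGB}. We have not treated the variants Se-JASPA, Si-JASPA and
J-JASPA of \cite{HGB}, which are different algorithms that do not
wait for a power equilibrium between changes of association.

\end{document}
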